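\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[alphabetic]{amsrefs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\BB}{\mathcal{B}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Recovering a C*-algebra from its unitary group]{Recovering a C*-algebra from its unitary group through rank-one operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Fogang Takoutsing and Robert that a unital prime C*-algebra with no representations of dimension 1 or 2 is determined, as a real C*-algebra, by its topological unitary group, and also by its special unitary group. A calculation with rank-one operators in the bidual replaces the theory of functional identities. Primeness turns out to be unnecessary.
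\end{abstract}

\maketitle

\section{Introduction}
We are concerned with the problem of recovering a unital C*-algebra, up to isomorphism of real C*-algebras, from its unitary group. The problem goes back to Dye's work on factors \cite{dye}. For simple C*-algebras within reach of classification theorems, it has been studied by Al-Rawashdeh, Booth, and Giordano \cite{giordano} and by Sarkowicz \cite{sarkowicz}. A Lie-theoretic approach was applied to traceless prime C*-algebras by Chand and Robert \cite{chand-robert}, and then to prime C*-algebras with or without traces by Fogang Takoutsing and Robert \cite{fogang-robert}. This note gives an elementary proof of the main theorem of \cite{fogang-robert}.

For a unital C*-algebra $A$, we write $\U(A)$ for its unitary group with the norm topology, and $\U_0(A)$ for the identity component of $\U(A)$. Let $\su(A)$ be the closed real span of the commutators $[a,b]=ab-ba$ of skewadjoint elements of $A$. The exponentials $e^h$, with $h\in\su(A)$, generate a group $\SU_0(A)$. We give it the group topology in which the sets $\{e^h:h\in\su(A),\ \|h\|<\varepsilon\}$, for $\varepsilon>0$, form a neighborhood basis of $1$. This topology can be strictly finer than the norm topology.

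A map between C*-algebras is an \emph{$\R^*$-homomorphism} if it is $\R$-linear, multiplicative, and preserves the involution. An isomorphism of real C*-algebras, or $\R^*$-isomorphism, is a bijective one. It is isometric, because it preserves the spectrum of $x^*x$.

\begin{theorem}\label{topthm}
For unital C*-algebras $A$ and $B$ with no representations of dimension 1 or 2, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\U(A)\cong\U(B)$ as topological groups.
\item $\U_0(A)\cong\U_0(B)$ as topological groups.
\item $\SU_0(A)\cong\SU_0(B)$ as topological groups.
\item $A\cong B$ as real C*-algebras.
\end{enumerate}
Furthermore, given an isomorphism $\alpha$ as in (i), (ii), or (iii), exactly one $\R^*$-isomorphism $\phi\colon A\to B$ agrees with $\alpha$ on $\SU_0(A)$.
\end{theorem}

For prime $A$ and $B$ this is \cite{fogang-robert}*{Theorem 1.1}. In that case the center of $B$ is $\C 1$, so $\phi(i1)=\pm i1$ and $\phi$ is linear or conjugate linear.

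As in \cite{fogang-robert}, we begin by differentiating $\alpha$ to get a Lie algebra isomorphism $\psi\colon\su(A)\to\su(B)$. The difficulty is to extend $\psi$ multiplicatively. In \cite{fogang-robert} this is done with \cite{bresarbook}*{Corollary 6.20}, a deep result from the theory of functional identities. That route also requires the extended centroid of a prime C*-algebra, a separate treatment of matrix algebras, and generation theorems from \cites{robertlie,gardella-thiel}.

Our argument rests on the following observation. If $v$ is a square-zero partial isometry in $A^{**}$ and $h=[v,v^*]$, then $[h,v]=2v$. The square of the image of $v$ under $\psi^{**}$ must then vanish, as it would otherwise give rise to the eigenvalue $4$ for the operator $[h,\cdot\,]$, whose norm is at most $2$. It follows quickly that rank-one square-zero operators are sent to rank-one operators, and that $\psi$ is implemented, in each irreducible representation of $A$, by a linear or conjugate linear isometry. So $\psi$ respects all real polynomial relations, and therefore extends. Beyond textbook facts on Banach-Lie groups and on C*-algebras and their biduals, the proof of Theorem \ref{topthm} uses no outside results.

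Lie isomorphisms of operator algebras have a long history. Miers, building on the algebraic methods of Martindale \cite{martindale} and Herstein, described the continuous Lie *-homomorphisms of one C*-algebra onto another in terms of the weak closure \cite{miers71}, and studied Lie isomorphisms between the derived rings of von Neumann algebras \cite{miers73}. The idea of working in a weak closure is already present there. Recently Bre\v{s}ar, Escolano, Peralta, and Villena \cite{bepv}*{Corollary 4.1} used functional identities to describe the surjective Lie homomorphisms between semisimple unital Banach algebras with no quotients $\C$ or $M_2(\C)$. They do not assume primeness. Their maps are defined on the whole algebra, which is the situation arising from (i) and (ii), though not from (iii). Two other devices that we use are also classical. One is the recognition of rank-one elements of a Lie algebra $L$ by the condition $[v,[v,L]]=\C v$, as in the theory of inner ideals \cite{benkart}. The other is the analysis of a linear map through its action on spaces of rank-one operators, as in the theory of linear preservers \cites{marcus-moyls,semrl}.

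The second theorem of \cite{fogang-robert} concerns abstract group isomorphisms. Following \cite{chand-robert}, say that $A$ has \emph{bounded commutators generation} (BCG) if, for some $N\in\N$ and $C>0$, each $x$ in the closed span of the commutators of $A$ is a sum of $N$ commutators $[a_j,b_j]$ with $\|a_j\|\,\|b_j\|\leq C\|x\|$. An element is \emph{full} if it lies in no proper closed two-sided ideal. Combining our argument with the automatic continuity theorem of \cite{chand-robert}, we recover \cite{fogang-robert}*{Theorem 1.2}, again without primeness.

\begin{theorem}\label{abstractthm}
Let $A$ and $B$ be as in Theorem \ref{topthm}. Assume that each of them is separable, has BCG, and contains a full element of square zero. Then Theorem \ref{topthm} remains true with ``groups'' in place of ``topological groups''.
\end{theorem}

\emph{Notation conventions}: We write $A_{sa}$ for the selfadjoint part of $A$, and $[X,Y]$ for the real span of $\{[x,y]:x\in X,\ y\in Y\}$. Thus $\su(A)=\overline{[A_{sa},A_{sa}]}$, and $\overline{[A,A]}=\su(A)+i\,\su(A)$. Inner products are linear in the first variable, and $\xi\otimes\eta^*$ is the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$. All C*-algebras below are unital.

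\section{From groups to Lie algebras to rank-one operators}
The groups $\U(A)$ and $\SU_0(A)$ are Banach-Lie groups, with Lie algebras $iA_{sa}$ and $\su(A)$ and exponential map $h\mapsto e^h$ (see \cite{hofmann-morris}*{Theorem 5.52} for the latter group). The inclusion of $\SU_0(A)$ in $\U(A)$ is continuous. We need one standard theorem of Lie theory; see \cite{bourbaki}*{Chapter III, \S 8.1} or \cite{neeb}*{Theorem IV.2}.

\begin{theorem}\label{functor}
If $\alpha\colon G\to G'$ is a continuous homomorphism of real Banach-Lie groups, then there is a bounded homomorphism $\psi$ between their Lie algebras such that $\alpha(\exp h)=\exp\psi(h)$ for all $h$ in the Lie algebra of $G$.
\end{theorem}

Our first two lemmas concern $\su(A)$ alone. Both statements appear in \cite{fogang-robert}, where they are derived from \cites{robertlie,gardella-thiel}. We prove them directly.

\begin{lemma}\label{perfect}
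The space $[\su(A),\su(A)]$ is dense in $\su(A)$.
\end{lemma}
\begin{proof}
The closure $\m$ of $[\su(A),\su(A)]$ is a Lie ideal of $iA_{sa}$, by the Jacobi identity. If $x,y\in iA_{sa}$ satisfy $[x,[x,y]]\in\m$, then the exponential series gives
\[
e^{tx}ye^{-tx}\in y+t[x,y]+\m\qquad(t\in\R).
\]
The left side is bounded in $t$, so $[x,y]\in\m$. This applies whenever $x\in\su(A)$, and shows that $[\su(A),iA_{sa}]\subseteq\m$. But then it applies to all $x,y\in iA_{sa}$. Hence $\m=\su(A)$.
\end{proof}

\begin{lemma}\label{generates}
If $A$ has no representations of dimension 1 or 2, then the real algebra $R$ generated by $\su(A)$ is equal to $A$.
\end{lemma}
\begin{proof}
Let $J$ be the ideal of $A$ generated algebraically by the elements $[x^2,y]$, with $x,y\in\su(A)$. Suppose that $J\neq A$. Since $A$ is unital, some irreducible representation $\pi\colon A\to\BB(H)$ vanishes on $J$. The identity $[[a,b]^2,[c,d]]=0$ then holds in $\pi(A)_{sa}$, and so in $\BB(H)_{sa}$, by Kaplansky's density theorem. However, $\dim H\geq3$, and the identity fails for $3\times3$ matrices: $x=i(e_{11}-e_{22})$ and $y=e_{13}-e_{31}$ are commutators of selfadjoint matrices, and $[x^2,y]\neq0$. Thus $J=A$.

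The complex algebra $S=R+iR$ contains $[A,A]$. For $u,v\in S$ and $a,b\in A$ we therefore have (as in \cite{herstein}*{Lemma 1.3})
\[
[u,v]a=[u,va]-v[u,a]\in S,\qquad b[u,v]a=[u,v]ab+[b,[u,v]a]\in S.
\]
Hence $J\subseteq S$, that is, $R+iR=A$. It follows that $R\cap iR$ is an ideal of $A$. For $x,y\in\su(A)$, both $[x^2,y]$ and $i[x^2,y]=[ix^2,y]$ lie in $R$, the latter because $ix^2$ is skewadjoint. So $A=J\subseteq R\cap iR$.
\end{proof}

For the next two lemmas, fix a bounded Lie algebra isomorphism $\psi\colon\su(A)\to\su(B)$. Its complex linear extension is a Banach space isomorphism $\overline{[A,A]}\to\overline{[B,B]}$ preserving commutators and adjoints. Identify the bidual of $\overline{[A,A]}$ with its weak* closure $L_A$ in the von Neumann algebra $A^{**}$, and do the same for $B$. The second adjoint of our map is a bounded, weak* continuous, linear bijection
\[
\Psi\colon L_A\to L_B
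\]
extending $\psi$. In a von Neumann algebra the involution is weak* continuous and the product is separately weak* continuous. Taking limits in one variable at a time, we find that $[A^{**},A^{**}]\subseteq L_A$, that $[B^{**},B^{**}]\subseteq L_B$, and that $\Psi$ preserves commutators and adjoints.

\begin{lemma}\label{rankone}
Let $v\in A^{**}$ be a partial isometry with $v^2=0$ and $vA^{**}v\subseteq\C v$. Then $v\in L_A$, and $w=\Psi(v)$ is a partial isometry with $w^2=0$ and $wB^{**}w\subseteq\C w$.
\end{lemma}
\begin{proof}
The element $h=[v,v^*]\in L_A$ is a difference of two projections, so $\|h\|\leq1$. We have $[h,v]=2v$, and in particular $v\in L_A$. Applying $\Psi$ gives $[\Psi(h),w]=2w$, and hence
\[
[\Psi(h),w^2]=4w^2.
\]
Thus $w^2\in L_B$, and $z=\Psi^{-1}(w^2)$ satisfies $[h,z]=4z$. As $\|[h,z]\|\leq2\|z\|$, we conclude that $z=0$. So $w^2=0$.

If $x^2=0$, then $[x,[x,y]]=-2xyx$. Using this for $x=v$ and for $x=w$, we get
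\[
w\Psi(y)w=\Psi(vyv)\in\C w\qquad(y\in L_A).
\]
With $y=v^*$ this reads $ww^*w=w$. Finally, for any $b\in B^{**}$,
\[
wbw=w[w^*w,b]w\in wL_Bw\subseteq\C w.\qedhere
\]
\end{proof}

\begin{lemma}\label{spatial}
Let $\pi\colon A\to\BB(H)$ be an irreducible representation with $\dim H\geq2$. There are a Hilbert space $K\supseteq H$ and an $\R^*$-homomorphism $\rho\colon B\to\BB(K)$ such that
\[
\rho(\psi(a))\xi=\pi(a)\xi\qquad(a\in\su(A),\ \xi\in H).
\]
\end{lemma}
\begin{proof}
We regard $\BB(H)$ as a direct summand of $A^{**}$, in such a way that $\pi(a)$ is the component of $a$ in this summand (see \cite{pedersen}*{\S 3.8}). Fix a unit vector $e\in H$. For $\xi\in e^\perp$, put
\[
v_\xi=\xi\otimes e^*,\qquad s_\xi=v_\xi-v_\xi^*.
\]
Lemma \ref{rankone} applies to $v_\xi$ whenever $\|\xi\|=1$.

\emph{Step 1: the images of the $v_\xi$.}
Fix a unit vector $\xi_0\in e^\perp$, and choose an irreducible representation $\rho\colon B^{**}\to\BB(K)$ with $\rho\Psi(v_{\xi_0})\neq0$. Set $T_\xi=\rho\Psi(v_\xi)$, which is linear and continuous in $\xi\in e^\perp$. By Lemma \ref{rankone} and the weak density of $\rho(B^{**})$ in $\BB(K)$, we have $T_\xi^2=0$ and $T_\xi\BB(K)T_\xi\subseteq\C T_\xi$. The inclusion forces $T_\xi$ to have rank at most one. For $\|\xi\|=1$, the operator $T_\xi$ is a partial isometry, so its norm is $0$ or $1$. Since the unit sphere of $e^\perp$ is connected, $\|T_\xi\|=\|\xi\|$ for all $\xi\in e^\perp$.

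Write $T_{\xi_0}=f_1\otimes f_2^*$, with unit vectors $f_1,f_2$. As $T_\xi+T_{\xi_0}$ has rank at most one, each $T_\xi$ has the form $\eta\otimes f_2^*$ or the form $f_1\otimes\eta^*$. A vector space is not the union of two proper subspaces, so one of these forms occurs for all $\xi$. Thus there are a unit vector $f\in K$ and an isometry $V\colon e^\perp\to K$ such that either
\begin{enumerate}[(a)]
\item $V$ is linear and $T_\xi=V\xi\otimes f^*$ for all $\xi$, or
\item $V$ is conjugate linear and $T_\xi=-f\otimes(V\xi)^*$ for all $\xi$.
\end{enumerate}
In both cases $T_\xi^2=0$ gives $V\xi\perp f$, and
\[
\rho\Psi(s_\xi)=T_\xi-T_\xi^*=V\xi\otimes f^*-f\otimes(V\xi)^*.
\]
In case (b), replace $K$ by its conjugate Hilbert space. This leaves the displayed formula unchanged, $\rho$ remains a bounded $\R^*$-homomorphism, and $V$ becomes linear. Setting $Ve=f$ now extends $V$ to a linear isometry $H\to K$. We use it to view $H$ as a subspace of $K$, and $\BB(H)$ as a corner of $\BB(K)$. The formula becomes $\rho\Psi(s_\xi)=s_\xi$.

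\emph{Step 2: finite rank operators.}
Let $\f\subseteq L_A$ be the real Lie algebra generated by the $s_\xi$. By Step 1, $\rho\Psi(s)=s$ for all $s\in\f$. For $\xi,\eta\in e^\perp$, the complex Lie algebra $\f+i\f$ contains
\[
v_\xi=\tfrac12(s_\xi-is_{i\xi}),\qquad v_\eta^*,\qquad [v_\xi,v_\eta^*]=\xi\otimes\eta^*-\langle\xi,\eta\rangle\,e\otimes e^*.
\]
These operators span the finite rank operators on $H$ of trace zero. So $\f$ consists precisely of the skewadjoint finite rank operators on $H$ of trace zero.

\emph{Step 3: elements of $\su(A)$.}
Let $a\in\su(A)$ and $s\in\f$. In $A^{**}$ we have $[a,s]=[\pi(a),s]\in\f$. Applying $\rho\Psi$, we obtain $[\rho\psi(a),s]=[\pi(a),s]$ in $\BB(K)$. Hence $D=\rho\psi(a)-\pi(a)$ commutes with $\f+i\f$, and in particular with $\xi\otimes\eta^*$ for all orthonormal $\xi,\eta\in H$. Evaluating at $\eta$ gives $D\xi=\langle D\eta,\eta\rangle\xi$. Every nonzero vector of $H$ is thus an eigenvector of $D$, so $D$ acts on $H$ as a scalar.

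We have shown that $\rho\psi(a)$ leaves $H$ invariant and differs there from $\pi(a)$ by a scalar. Scalars do not affect commutators, so $\rho\psi(a)|_H=\pi(a)$ for $a\in[\su(A),\su(A)]$. By Lemma \ref{perfect} and continuity, the same holds for all $a\in\su(A)$.
\end{proof}

\begin{theorem}\label{extension}
Suppose that $A$ and $B$ have no representations of dimension 1 or 2. Then every bounded Lie algebra isomorphism $\psi\colon\su(A)\to\su(B)$ extends uniquely to an $\R^*$-isomorphism $\phi\colon A\to B$.
\end{theorem}
\begin{proof}
Let $p$ be a real polynomial in noncommuting variables, without constant term, and let $a_1,\dots,a_n\in\su(A)$. Put
\[
x=p(a_1,\dots,a_n),\qquad y=p(\psi(a_1),\dots,\psi(a_n)).
\]
For each irreducible representation $\pi\colon A\to\BB(H)$, Lemma \ref{spatial} gives $\pi(x)=\rho(y)|_H$. Therefore $y=0$ implies $x=0$. The converse follows by considering $\psi^{-1}$, which is also bounded. So $\phi(x)=y$ is a well-defined isomorphism between the real algebras generated by $\su(A)$ and $\su(B)$, and it is the only homomorphism extending $\psi$. These algebras are $A$ and $B$, by Lemma \ref{generates}. Finally, $\phi$ preserves the involution because it maps the skewadjoint generators $\su(A)$ to skewadjoint elements.
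\end{proof}

We return to groups. The following corollary covers all the cases of both theorems in the introduction.

\begin{corollary}\label{groups}
Let $A$ and $B$ be as in Theorem \ref{extension}. Let $\alpha\colon G\to G'$ be an isomorphism between groups $\SU_0(A)\subseteq G\subseteq\U(A)$ and $\SU_0(B)\subseteq G'\subseteq\U(B)$. Suppose that the restrictions
\[
\alpha\colon\SU_0(A)\to\U(B),\qquad\alpha^{-1}\colon\SU_0(B)\to\U(A)
\]
are continuous. Then exactly one $\R^*$-isomorphism $\phi\colon A\to B$ agrees with $\alpha$ on $\SU_0(A)$.
\end{corollary}
\begin{proof}
Theorem \ref{functor}, applied to the two restrictions, yields bounded Lie algebra homomorphisms $\psi\colon\su(A)\to iB_{sa}$ and $\psi'\colon\su(B)\to iA_{sa}$. By Lemma \ref{perfect}, they take values in $\su(B)$ and $\su(A)$, respectively. For $h\in\su(A)$ and $t\in\R$,
\[
e^{th}=\alpha^{-1}(e^{t\psi(h)})=e^{t\psi'\psi(h)}.
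\]
So $\psi'\psi$ is the identity, and by symmetry so is $\psi\psi'$. An $\R^*$-isomorphism $\phi$ satisfies $\phi(e^{th})=e^{t\phi(h)}$. It thus agrees with $\alpha$ on $\SU_0(A)$ if and only if it extends $\psi$. Now apply Theorem \ref{extension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topthm}]
An $\R^*$-isomorphism is isometric, maps $\U(A)$ onto $\U(B)$ and $\su(A)$ onto $\su(B)$, and commutes with the exponential. Hence (iv) implies (i), (ii), and (iii). Conversely, an isomorphism as in (i), (ii), or (iii) satisfies the hypotheses of Corollary \ref{groups}, because the inclusions $\SU_0(A)\to\U(A)$ and $\SU_0(B)\to\U(B)$ are continuous. This gives (iv) and the last assertion.
\end{proof}

For the second theorem we use, as in \cite{fogang-robert}, the following result of Chand and Robert \cite{chand-robert}*{Theorem B (i)}. If $A$ has BCG and a full element of square zero, then every homomorphism from $\SU_0(A)$ to a separable topological group with a basis of conjugation invariant neighborhoods of the identity is continuous.

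\begin{proof}[Proof of Theorem \ref{abstractthm}]
The groups $\U(A)$ and $\U(B)$ are separable, and the norm balls around $1$ are conjugation invariant. So the continuity hypotheses of Corollary \ref{groups} hold for every group isomorphism in (i), (ii), or (iii). The rest is as in the previous proof.
\end{proof}

\end{document}
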